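\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1: }}

\title{Minimum-Height Drawings of Outerplanar Graphs\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar straight-line drawings and flat visibility representations that use as few rows as possible. Biedl and Demontigny gave a 2-approximation for maximal outerplanar graphs, and asked whether the optimum can be found in polynomial time. We show that it can, even for all outerplanar graphs. More generally, we test in time $(2^Hn)^{O(t)}$ whether a planar graph of treewidth $t$ has a drawing of height $H$. The main tool is a move that simplifies the curves separating a drawing into parts, and that leaves every vertex in its row. We also show that minimizing the height is NP-hard for planar graphs of treewidth 3. For treewidth 2 it has no polynomial algorithm unless all of NP can be solved in quasi-polynomial time.
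\end{abstract}

\section{Introduction}

A basic goal in graph drawing is to fit a planar graph into a narrow strip. The vertices are placed on horizontal rows, the edges are straight and must not cross, and the number of rows, called the \emph{height}, is to be minimized. The optimum is the same for straight-line drawings and for flat visibility representations \cite{Bie14}.

Little is known about the complexity of this problem. It is believed to be NP-hard, but proving this is listed as open in \cite{BD17,BCE19}. Hardness is known when one limits the number of rows that an edge may traverse \cite{HR92,BDF24}. Testing for height $H$ is fixed-parameter tractable \cite{DFK08}, but the dependence on $H$ is $2^{O(H^3)}$, which is not polynomial even for logarithmic $H$. For trees, the optimum can be computed efficiently \cite{MAR11}.

For outerplanar graphs, only approximations were known to be achievable in polynomial time. Biedl showed that height $O(\log n)$ always suffices \cite{Bie02} and gave a 4-approximation for the 2-connected case \cite{Bie12}. Babu et al.\ \cite{BBCR14} extended this, with a larger constant, to all outerplanar graphs. For maximal outerplanar graphs, Biedl and Demontigny \cite{BD17} reduced the factor to 2, which to our knowledge is the best so far. They asked whether maximality can be dropped, and whether the exact optimum for maximal outerplanar graphs can be found in polynomial time.

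In this paper, we give a polynomial-time algorithm that finds a drawing of minimum height for every outerplanar graph (Theorem~\ref{thm:main}). It is based on \emph{frames}, defined in Section~\ref{sec:frames}, which describe the space set aside for a subgraph. In Sections~\ref{sec:sound} and~\ref{sec:complete} we show that a drawing exists if and only if a system of frames exists. The number of frames is singly exponential in $H$. In Section~\ref{sec:algorithm} this leads to run-time $(2^Hn)^{O(t)}$ for planar graphs of treewidth $t$, which is polynomial for outerplanar graphs. Section~\ref{sec:hard} shows that the problem is NP-complete for planar graphs of treewidth 3, and that a polynomial algorithm for treewidth 2 would imply $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$ (Theorem~\ref{thm:hard}).

Several ideas come from earlier work. Our reduced arcs are a geometric form of the \emph{typical sequences} of Bodlaender and Kloks \cite{BK96} and Lagergren and Arnborg \cite{LA91}. Pairing such sequences with a logarithmic bound on the optimum is how \cite{BK96} computes the pathwidth of graphs of bounded treewidth. Dynamic programming along curves through few vertices follows \cite{ST94,DPBF10}. Related local simplifications were used for strip planarity \cite{ADDF17}, and for a different notion of height of ordered trees \cite{OP22}. Using many parallel subgraphs to force one of them to lie between its poles goes back to lower bounds for series-parallel graphs \cite{Fra10,Bie11}.

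\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple planar graph with $n$ vertices and $m$ edges. Components can be drawn side by side, so we assume that $G$ is connected. We also assume $m\ge2$, as smaller graphs are trivial. All curves are polygonal.

\topic{Graph drawing}
The \emph{level} $y(p)$ of a point $p$ is its $y$-coordinate, and a \emph{layer} is a horizontal line at an integer level. The \emph{span} of a point set is the difference between its highest and lowest level. A curve is \emph{monotone} if it meets each horizontal line at most once. By a \emph{drawing} we mean a planar drawing in which the vertices are points on layers and each edge is horizontal or monotone. No embedding is prescribed. The drawing has \emph{height} at most $H$ if it fits on $H$ consecutive layers, usually numbered $1,\dots,H$.

The \emph{layer orders} of a drawing list, for each layer, the vertices on it and the edges crossing it from left to right. They suffice to recover a drawing: place the entries at consecutive integer points and join them by segments. Biedl \cite{Bie14} showed how to convert such a poly-line drawing into a flat visibility representation (where vertices are horizontal segments, and edges are horizontal or vertical segments), and any flat visibility representation into a straight-line drawing. These conversions keep the levels of all vertices and take polynomial time. So all three models have the same minimum height, and it is enough to compute layer orders.

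A \emph{shift} is a piecewise linear homeomorphism of the plane that maps each horizontal line to itself and preserves its left-to-right order. Shifts map drawings to drawings with the same layer orders.

\topic{Hierarchies}
For $X\subseteq E$, let $G[X]$ be the subgraph formed by $X$, and let $\partial X$ be the set of vertices that have edges both in $X$ and in $E\setminus X$. A \emph{hierarchy} is a family of edge sets obtained by starting with $E$ and recursively splitting every set of two or more edges into two non-empty \emph{parts}.

In a plane graph, a \emph{corner} is an angle between consecutive edges at a vertex. (A vertex of degree 1 has one corner.) It is \emph{$X$-mixed} if one of its two edges is in $X$ and the other is not.

\begin{lemma}[\cite{RS91,ST94}]\label{lem:hierarchy}
If $G$ has treewidth less than $k$, then for every planar embedding of $G$ there is a hierarchy such that at most $2k$ corners are $X$-mixed for each of its sets $X$.
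\end{lemma}
\begin{proof}
The branchwidth of $G$ is at most $k$ \cite{RS91}. The medial graph has a vertex for each edge of $G$ and an edge for each corner. For a connected plane graph with at least two edges, the carving width of the medial graph is twice the branchwidth \cite[(7.2)]{ST94}. The edges of the medial graph that leave $X$ are the $X$-mixed corners, so rooting an optimal carving gives the hierarchy.
\end{proof}

\section{Arcs, Diagrams and Frames}\label{sec:frames}

In this section, we introduce the curves along which drawings will be cut, and show that they can be arranged in only few ways.

An \emph{arc} is a simple curve without horizontal segments, whose two ends may coincide. Its \emph{turns} are the interior points where the level has a local maximum or minimum. They divide the arc into monotone \emph{legs}.

\begin{definition}
An arc whose legs have spans $\ell_1,\dots,\ell_r$, in this order, is \emph{reduced} if there is no $i$ with $1<i<r$ and $\ell_i\le\min\{\ell_{i-1},\ell_{i+1}\}$.
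\end{definition}

The key fact is that an arc can be reduced no matter what is drawn around it.

\begin{lemma}\label{lem:flip}
Let $\Gamma$ be a plane multigraph, with vertices at arbitrary points, and let $\gamma$ be an edge drawn as an arc. Then $\Gamma$ can be redrawn without crossings, keeping the cyclic order of edges at every vertex, such that:
\begin{enumerate}
\item Every point of $\Gamma$ that is not interior to $\gamma$ keeps its level.
\item $\gamma$ is reduced, and has turns only at levels where it had turns before.
\end{enumerate}
If the interior of $\gamma$ was strictly between the levels of its ends, then $\gamma$ becomes monotone.
\end{lemma}
\begin{proof}
Assume $\ell_i\le\min\{\ell_{i-1},\ell_{i+1}\}$. By symmetry, leg $i$ descends from a turn $b$ to a turn $c$. Leg $i-1$ has a point $a$ at the level of $c$, and leg $i+1$ has a point $d$ at the level of $b$. Say $a$ is left of $c$. The sub-arcs $ab$ and $cd$ are disjoint, so $b$ is left of $d$. After a shift, $ab$, $bc$ and $cd$ are straight segments. Then $ab$ and $cd$ are the sides of a trapezoid with bottom $ac$ and top $bd$, and $bc$ is a diagonal. We flip this diagonal.

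Delete the part of $\gamma$ strictly between $a$ and $d$. What remains of $\Gamma$ meets the boundary of triangle $abc$ only in $ac\setminus\{c\}$, and the boundary of triangle $bcd$ only in $bd\setminus\{b\}$. Apply to the contents of $abc$ the horizontal shear that fixes $ac$ and sends $b$ to $d$. Apply to the contents of $bcd$ the horizontal shear that fixes $bd$ and sends $c$ to $a$. Leave everything else in place. The two contents stay attached to the rest, since $ac$ and $bd$ are fixed. They now lie on opposite sides of the diagonal $ad$ and avoid its interior. So we can complete $\gamma$ with the segment $ad$.

This move preserves levels and cyclic orders, and removes the turns $b$ and $c$ from $\gamma$. Repeat it until $\gamma$ is reduced.

For the last claim, suppose that a turn remains. All turns are strictly between the levels of the ends, so $r\ge3$, $\ell_1>\ell_2$ and $\ell_r>\ell_{r-1}$. A leg of minimum span is then neither first nor last, which is impossible in a reduced arc.
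\end{proof}

The next lemma is the usual bound on typical sequences \cite{BK96}.

\begin{lemma}\label{lem:typical}
Let $Y$ be a finite set of levels. A reduced arc with all turns at levels in $Y$ has at most $4|Y|$ turns, and there are $2^{O(|Y|)}$ possibilities for the sequence of their levels.
\end{lemma}
\begin{proof}
For $1<i<r$, if $\ell_{i-1}\ge\ell_i$ then $\ell_i>\ell_{i+1}$. So $\ell_1<\dots<\ell_j$ and $\ell_{j+1}>\dots>\ell_r$ for some $j$. Among the first $j$ turns, the maxima strictly rise and the minima strictly fall. Among the others, the maxima strictly fall and the minima strictly rise. Hence the sequence is determined by four subsets of $Y$ and by whether it begins with a maximum.
\end{proof}

\topic{Diagrams}
Fix the target height $H$. For $1\le s\le m$, define
\[
Y_s=\Big\{\,i+\frac{js}{5m}\;:\;i\in\{1,\dots,H\},\ j\in\{-2,-1,1,2\}\Big\}.
\]
A \emph{diagram} is a plane multigraph whose vertices are vertices of $G$, placed on the layers $1,\dots,H$. Its edges are reduced arcs, and for each of them there is an $s$ such that all its turns are at levels in $Y_s$. These arcs need not correspond to edges of $G$. The \emph{size} of a diagram is its number of vertices plus its number of arcs. Its \emph{nodes} are its vertices and turns, and its \emph{objects} are its nodes and its legs without their ends.

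If two objects meet a common horizontal line, then the same one is on the left on all such lines. The \emph{type} of a diagram records these left-right relations, the vertices with their levels, and for each arc its ends and the levels of its turns in order. Two diagrams of the same type differ by a shift. To see this, cut both along the horizontal lines through all nodes and bends of either one, and map corresponding cells to each other piecewise linearly.

\begin{lemma}\label{lem:count}
For $q=O(n)$, there are $(2^Hn)^{O(q)}$ types of diagrams of size at most $q$. They can be listed, with a diagram for each, in time $(2^Hn)^{O(q)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:typical}, there are $(2^Hn)^{O(q)}$ choices for everything but the left-right relations. Fix one choice. It has $N=O(qH)$ objects.

Enclose a diagram in a box. From every node, draw horizontal segments to the left and to the right until they hit the diagram or the box. This trapezoidal decomposition is a plane graph $D^+$ with $O(N)$ edges. It is connected: in a component without the box, the leftmost of the highest points would be a node, and its segment would lead farther left.

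There are $2^{O(N)}$ rooted planar maps with $O(N)$ edges \cite{Tut63}. Mark in $D^+$ the nodes, the horizontal segments and the four sides of the box. Also indicate each vertex of the diagram and the first edge of each arc. This gives $2^{O(N)}N^{O(q)}\le(2^Hn)^{O(q)}$ marked maps. From a marked map we can trace all arcs, and so find the level of every vertex of $D^+$. Each inner face of $D^+$ has one monotone left side and one monotone right side. Thus we can follow any horizontal line through $D^+$, starting at the left side of the box. So the marked map determines the type.

To list the types, add the objects one at a time. Start with the vertices, then proceed along each arc, adding each turn just before the leg that leads to it. The same count applies to each of these partial diagrams. For each partial type, try all of the at most $2^N$ ways to relate the new object to the old ones, and keep those that can be realized.

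Realizability can be tested in polynomial time. Take the horizontal lines through the nodes, and one more line between any two consecutive ones. Place the objects on each line in the prescribed order, and join the points of each leg by segments. If any realization exists, then this is one.
\end{proof}

\topic{Frames}
Fix an integer $k\le n$ larger than the treewidth of $G$. It will be useful to let each vertex $v$ have a \emph{list} $L(v)\subseteq\{1,\dots,H\}$. A drawing is \emph{valid} if $y(v)\in L(v)$ for all its vertices.

\begin{definition}
Let $X\subseteq E$ with $|\partial X|\le k$. A \emph{frame} for $X$ is a pair $(D,R)$, where $D$ is a diagram with vertex set $\partial X$ and at most $k$ arcs, and $R$ is a union of (open) faces of $D$. We say that $X$ \emph{fits} the frame if $G[X]$ has a valid drawing in which $\partial X$ is placed as in $D$ and all other points lie in $R$.
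\end{definition}

Fitting is invariant under shifts, so a frame is specified by a type and a set of faces. The region $R$ may be disconnected or unbounded. Note also that if $X$ is the disjoint union of $X_1$ and $X_2$, then $\partial X\subseteq\partial X_1\cup\partial X_2$.

\begin{definition}\label{def:system}
A \emph{frame system} is a hierarchy with a frame $(D_X,R_X)$ for each of its sets $X$, such that:
\begin{enumerate}
\item Every set consisting of one edge fits its frame.
\item If $X$ has parts $X_1,X_2$, then the three frames can be shifted, each separately, so that
\begin{enumerate}
\item $D_X$, $D_{X_1}$ and $D_{X_2}$ together form one diagram with vertex set $S=\partial X_1\cup\partial X_2$,
\item $R_{X_1}$, $R_{X_2}$ and $S$ are pairwise disjoint, and
\item $R_X$ contains $R_{X_1}$, $R_{X_2}$ and $S\setminus\partial X$.
\end{enumerate}
\end{enumerate}
\end{definition}

\section{From Frame System to Drawing}\label{sec:sound}

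We first show that drawings of the parts of a frame system can always be merged.

\begin{lemma}\label{lem:sound}
If $G$ has a frame system, then it has a valid drawing. Given the drawings and diagrams that witness conditions 1 and 2, such a drawing can be found in polynomial time.
\end{lemma}
\begin{proof}
We show by induction that every set $X$ of the hierarchy fits its frame. For $X=E$ this gives the drawing. For single edges it holds by definition.

Let $X$ have parts $X_1,X_2$, and position the three frames as in condition 2. For $i=1,2$, take a drawing of $G[X_i]$ in its frame; it lies in $R_{X_i}\cup\partial X_i$. By (a) and (b), the two drawings meet exactly in $\partial X_1\cap\partial X_2$. This is the set of common vertices of $G[X_1]$ and $G[X_2]$, so the union is a valid drawing of $G[X]$. By (c), it lies in $R_X$ except at $\partial X$.

For the algorithm, note that $R_X$ meets each layer in open intervals. Store for each interval the left-to-right sequence of the vertices and crossing edges of $G[X]$ in it. An interval of $R_X$ contains some intervals of $R_{X_1}$ and $R_{X_2}$ and some points of $S$, in an order given by the common diagram. So its sequence is obtained by concatenation. At $X=E$ we have the layer orders.
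\end{proof}

\section{From Drawing to Frame System}\label{sec:complete}

For the converse, we surround every set of a hierarchy by a thin neighbourhood, which is thicker for larger sets. The boundaries of these neighbourhoods do not cross, so we can reduce all of them in one drawing.

\begin{lemma}\label{lem:complete}
If $G$ has a valid drawing, then it has a frame system.
\end{lemma}
\begin{proof}
We may assume that the drawing is straight-line. Let $\mathcal X$ be the hierarchy that Lemma~\ref{lem:hierarchy} gives for its embedding. Consider $X\in\mathcal X$ and a face that has edges both in $X$ and not in $X$. An \emph{$X$-run} is a maximal stretch of edges of $X$ on the boundary walk of such a face. Each $X$-run begins and ends at $X$-mixed corners, and each $X$-mixed corner is an end of one $X$-run. Each vertex of $\partial X$ has at least two $X$-mixed corners, and other vertices have none. Hence $|\partial X|\le k$, and there are at most $k$ runs for $X$.

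\topic{Collars}
Consider a corner between edges $e$ and $e'$. The sets of $\mathcal X$ that contain $e$ but not $e'$ form a chain, and so do those that contain $e'$ but not $e$. Give each of these sets its own non-horizontal ray from the vertex into the corner. Going from $e$ to $e'$, first place the rays of the first chain by increasing size, and then those of the second chain by decreasing size. Add further non-horizontal rays so that the corner has a positive even number of rays, which divide it into angles less than $\pi$.

Along the boundary walk of each face $f$, give the rays the weights 1 and 2 alternately. For $\delta>0$, mark on each ray the point whose level differs from that of its vertex by $\delta$ times its weight. Joining these points in order gives a closed polygon $C_f(\delta)$. Choose $\varepsilon<1/(5m)$ so small that the polygons $C_f(\delta)$ with $0<\delta\le m\varepsilon$ are simple, pairwise disjoint, and fill a collar inside $f$ along its boundary. As the weights alternate, they have no horizontal segments.

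\topic{Arcs and regions}
For each $X$-run in a face $f$, draw an arc as follows. Start at the vertex of the first corner of the run, and follow the ray of $X$ to $C_f(|X|\varepsilon)$. Follow this polygon along the run up to the ray of $X$ in the last corner, and follow that ray to its vertex. The \emph{band} of the run is the open part of the collar between the run and its arc.

Let $X\subsetneq X'$, and assume that an $X$-run is contained in an $X'$-run. Then its band and the interior of its arc lie in the band of the $X'$-run, by $|X|<|X'|$ and the order of the rays. Any two runs in a face that are not related in this way use disjoint ranges of rays. So all arcs have disjoint interiors, and together with $G$ they form a connected plane multigraph $G^+$.

Let $D_X$ consist of $\partial X$ and the arcs of the $X$-runs. Let $R_X$ be the union of
\begin{itemize}
\item the edges of $X$, without their ends,
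\item the vertices and faces of $G$ all of whose edges are in $X$, and
\item the bands of the $X$-runs.
\end{itemize}
This set is open and disjoint from $D_X$, and its boundary lies in $D_X$. So it is a union of faces of $D_X$. It contains all of $G[X]$ except $\partial X$. By the previous paragraph, $R_X\subseteq R_{X'}$ if $X\subseteq X'$, and $R_X\cap R_{X'}=\emptyset$ if $X\cap X'=\emptyset$.

Now let $X$ have parts $X_1,X_2$. No vertex of $S=\partial X_1\cup\partial X_2$ has all its edges in $X_1$, or all in $X_2$. Every vertex of $S\setminus\partial X$ has all its edges in $X$. So all conditions of Definition~\ref{def:system} hold, except that the arcs may not yet be allowed in a diagram.

\topic{Reducing the arcs}
Apply to all levels an increasing piecewise linear function that maps $i+\tau\varepsilon$ to $i+\tau/(5m)$ for all integers $i$ and all $|\tau|\le2m$. The drawing of $G$ stays valid, and the arcs of $D_X$ now have their turns at levels in $Y_{|X|}$.

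Next apply Lemma~\ref{lem:flip} in $G^+$ to one arc after the other. Each application keeps the levels along all other edges and arcs. So the drawing of $G$ stays valid, and reduced arcs stay reduced. Since $G^+$ is connected and its cyclic orders are unchanged, a homeomorphism of the sphere takes the old $G^+$ to the new one. Carry the regions $R_X$ along, counting the point at infinity as part of the unbounded face. All containments and disjointness relations are preserved, so we have a frame system.
\end{proof}

\section{Computing the Height}\label{sec:algorithm}

We now search for a frame system by dynamic programming. The hierarchy depends on the unknown embedding, so we consider all sets $X$ with $|\partial X|\le k$. There are too many of these if many subgraphs hang at the same one or two vertices. We first treat graphs where this does not happen, and then reduce the general case to them.

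Let $A$ be a set of one or two vertices. An \emph{$A$-bridge} consists of a component $C$ of $G-A$ whose set of neighbours is exactly $A$, together with $A$ and the edges between $C$ and $A$. The vertices of $C$ are its \emph{inner} vertices. We call $G$ \emph{thin} if there are at most $4H+3$ $A$-bridges for each such $A$.

\begin{lemma}\label{lem:dp}
If $G$ is thin, then in time $(2^Hn)^{O(k)}$ we can find a valid drawing or decide that there is none.
\end{lemma}
\begin{proof}
Let $S\subseteq V$ with $1\le|S|\le k$. We claim that $G-S$ has $O(kH)$ components. The pairs that occur as the neighbourhood of a component form a simple planar graph on $S$, so there are at most $3k$ of them. By thinness, $O(kH)$ components have one or two neighbours in $S$. If $c$ components have three or more, then contracting them gives a bipartite planar graph with at least $3c$ edges. So $3c\le2(c+k)$ and $c\le2k$, which proves the claim.

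A set $X$ with $\partial X=S$ contains all or none of the edges incident to each component, and at most $3k$ edges have both ends in $S$. So we can list all sets $X$ with $|\partial X|\le k$ in time $n^{O(k)}2^{O(kH)}$.

Process these sets by increasing size, and \emph{accept} frames for them as follows. For a single edge, accept the frames that it fits. To find them, go through all diagrams of size at most $k+3$ whose vertices are the two ends of the edge. The edge is represented by a monotone arc of this diagram or by a horizontal segment.

For a larger set $X$, try every split into two listed sets $X_1,X_2$, and every type of diagram with vertex set $\partial X_1\cup\partial X_2$ and at most $3k$ arcs. Try also the $2^{O(k)}$ ways to distribute the arcs among three frames and to choose their faces. If condition 2 of Definition~\ref{def:system} holds and the frames for $X_1$ and $X_2$ were accepted, then accept the frame for $X$.

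A frame for $E$ is accepted if and only if a frame system exists. The claim follows from Lemmas~\ref{lem:count}, \ref{lem:sound} and~\ref{lem:complete}.
\end{proof}

\topic{Removing bridges}
An $A$-bridge is drawn \emph{confined} if, for each $u\in A$, its only point on the layer of $u$ is $u$ itself. If $A=\{u\}$, then the rest of it lies strictly on one side of that layer. If $A=\{u,v\}$, then the rest of it lies strictly between the layers of $u$ and $v$. Let $\sigma(B)$ be the minimum span of a confined drawing of the bridge $B$ by itself, or $\infty$ if there is none.

\begin{lemma}\label{lem:confined}
In a drawing of height at most $H$, all but at most $4H$ of the $A$-bridges are confined.
\end{lemma}
\begin{proof}
Fix $u\in A$ and let $\lambda$ be its layer. Suppose that a bridge has a second point on $\lambda$. Its inner vertices induce a connected graph, so it contains a simple curve from $u$ to this point with no vertex of $A$ in its interior. If the curve begins with a horizontal edge, then keep only that edge. Otherwise stop at its first return to $\lambda$. The curves of different bridges have disjoint interiors.

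Consider the curves that end to the right of $u$. At most one is horizontal. Of any two that run above $\lambda$, one lies in the region enclosed by the other and $\lambda$, so their highest levels differ. These levels are attained at vertices, hence at most $H-y(u)$ curves run above $\lambda$. Likewise at most $y(u)-1$ run below it. This gives at most $H$ curves for each side of each vertex of $A$.
\end{proof}

\begin{lemma}\label{lem:insert}
In a drawing $\Gamma$, let $B^*$ be a confined $A$-bridge, or an edge whose set of ends is $A$. Let $B$ be a new $A$-bridge such that $\sigma(B)$ is at most the span of $B^*$. Then $B$ can be added to $\Gamma$, confined and within the range of levels of $B^*$, without changing the level of any vertex.
\end{lemma}
\begin{proof}
By symmetry, the lowest point of $B^*$ is a vertex $u\in A$. If $|A|=2$, let $v$ be the other vertex of $A$. Otherwise, temporarily extend $B^*$ by a very short edge going up from one of its highest vertices, and let $v$ be the upper end of this edge.

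Tracing closely along the left side of $B^*$ gives an arc $\gamma$ from $u$ to $v$. Its interior avoids $\Gamma$ and lies strictly between the levels of $u$ and $v$. By Lemma~\ref{lem:flip} we can make $\gamma$ monotone, say $\gamma$ is the curve $x=g(y)$.

Take a confined drawing of $B$ of span $\sigma(B)$ in which $u$ is lowest and lies at $(0,y(u))$. If $v\in A$, then stretch the strip between its top two layers until $v$ is at level $y(v)$, and shear so that $v$ lies at $(0,y(v))$. Now apply the map $(x,y)\mapsto(g(y)+\eta x,\,y)$. As $\eta>0$ tends to 0, the image converges to a part of $\gamma$, and the directions of its edges at $A$ converge to those of $\gamma$. So for small $\eta$ it meets $\Gamma$ only in $A$.
\end{proof}

This insertion takes polynomial time. Indeed, the move of Lemma~\ref{lem:flip} just exchanges two blocks in the left-to-right order on each horizontal line that it affects, and at the end we only keep the layer orders.

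\begin{theorem}\label{thm:tw}
Given a planar graph $G$, an upper bound $t\ge1$ on its treewidth, and an integer $H$, we can find a drawing of height at most $H$, or decide that there is none, in time $(2^Hn)^{O(t)}$.
\end{theorem}
\begin{proof}
A \emph{crowd} is a set of $4H+2$ $A$-bridges for the same set $A$. If there is no crowd, then $G$ is thin, and we apply Lemma~\ref{lem:dp} with $k\le t+1$ and unrestricted lists.

Otherwise, choose a crowd with the fewest edges in total. Each of its members $B$ is a thin graph. To see this, fix a set $A'$ of one or two vertices of $B$. At most two $A'$-bridges of $B$ have a vertex of $A$ as an inner vertex. All others are also $A'$-bridges of $G$, and by the choice of the crowd there are at most $4H+1$ of them.

So Lemma~\ref{lem:dp} can test whether $\sigma(B)\le d$, for every $d<H$. If $A=\{u\}$, use the list $\{1\}$ for $u$ and $\{2,\dots,d+1\}$ for the inner vertices. If $A=\{u,v\}$, use $\{1\}$ for $u$, $\{d+1\}$ for $v$, and $\{2,\dots,d\}$ for the inner vertices.

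Let $B$ be a member of the crowd that minimizes $\min\{\sigma(B),H\}$. Delete its inner vertices and recurse on the remaining connected graph $G'$. If $G'$ has no drawing of height at most $H$, then neither has $G$. If it has one, then by Lemma~\ref{lem:confined} one of the other $4H+1$ members $B^*$ of the crowd is confined in it, with some span $d<H$. By the choice of $B$ we have $\sigma(B)\le\sigma(B^*)\le d$. So Lemma~\ref{lem:insert} adds $B$ without increasing the height.

There are at most $n$ deletions, each using $O(H^2)$ calls to Lemma~\ref{lem:dp}.
\end{proof}

\begin{theorem}\label{thm:main}
For any outerplanar graph, a planar straight-line drawing and a flat visibility representation of minimum height can be found in polynomial time.
\end{theorem}
\begin{proof}
Outerplanar graphs have treewidth at most 2 and drawings of height $O(\log n)$ \cite{Bie02}. Apply Theorem~\ref{thm:tw} for $H=1,2,\dots$ until it finds a drawing, and convert this drawing with \cite{Bie14}. In every call we have $2^H=n^{O(1)}$.
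\end{proof}

\topic{Comparison to \cite{BD17}}
Theorem~\ref{thm:main} replaces the factor 2 by 1, and it needs neither maximality nor 2-connectivity. On the other hand, the algorithm of \cite{BD17} takes linear time, while our polynomial has large degree.

\section{Beyond Outerplanar Graphs}\label{sec:hard}

We now show that the problem is hard for graphs of small treewidth once the height may be large. The first step is to force an edge to have large span.

Fix $H$. A \emph{$d$-spacer} is a $\{u,v\}$-bridge $B$ with $\sigma(B)=d$. To give an edge $(u,v)$ the \emph{demand} $d\ge2$ means to keep the edge and to add $4H+1$ copies of a $d$-spacer between its ends. By Lemmas~\ref{lem:confined} and~\ref{lem:insert}, the graph with all spacers has a drawing of height at most $H$ if and only if the graph without them has such a drawing in which each edge has span at least its demand.

For a spacer $B$, the graph $B+(u,v)$ is planar, since $u$ and $v$ are on the outer face of a confined drawing. Gluing graphs along an edge preserves planarity and any upper bound on the treewidth.

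\begin{lemma}\label{lem:spacer}
For $2\le d<H$, we can construct a $d$-spacer $B$
\begin{enumerate}
\item of size $H^{O(\log H)}$ such that $B+(u,v)$ has treewidth at most 2, and one
\item of size $O(H^2)$ such that $B+(u,v)$ has treewidth at most 3.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=d'+d''$ with $d',d''\ge1$. Take a path $u,w,v$ and give its edges the demands $d'$ and $d''$, where demand 1 adds nothing. In a confined drawing, $w$ is strictly between $u$ and $v$. So a confined drawing of height at most $H$ has span at least $d$. Span $d$ is achieved by drawing the path monotone and applying Lemma~\ref{lem:insert}. Hence this is a $d$-spacer. Using $d'=\lfloor d/2\rfloor$ recursively proves (1).

For (2), the same construction with $d'=1$ handles $d=2$, and reduces odd $d$ to even $d$ at the cost of a factor $O(H)$. So let $d\ge4$ be even. For $1\le i<d/2$, draw a triangle on the points
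\[
a_i=(i,\,i),\qquad b_i=(i,\,d-i),\qquad c_i=(d-i,\,d/2).
\]
Join $a_i,b_i,c_i$ to $a_{i+1},b_{i+1},c_{i+1}$, respectively, where $a_{d/2}=b_{d/2}=c_{d/2}$ is one vertex $z=(d/2,d/2)$. Call this graph $W$. Join $u=(0,0)$ to $a_1$ and $c_1$, and join $v=(0,d)$ to $b_1$ and $c_1$. This is a confined drawing of span $d$ of a bridge $B$ of size $O(d)$.

In any confined drawing of $B$, the vertices $u,v$ lie in the outer face of $W$, so $a_1,b_1,c_1$ are on that face. Since $W$ is 3-connected, its embedding is unique, and its only face with these three vertices is the first triangle. Therefore the $d/2-1$ triangles are nested around $z$. Each reaches both higher and lower than everything inside it. So $W$ needs $d-1$ layers, and $\sigma(B)=d$.

Finally, order the vertices as $u,v,a_1,c_1,b_1,a_2,c_2,b_2,\dots,z$. The ends of every edge of $B+(u,v)$ are at most three positions apart, so the treewidth is at most 3.
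\end{proof}

\begin{theorem}\label{thm:hard}
Given a planar graph and an integer $H$, it is NP-complete to decide whether there is a drawing of height at most $H$, even if the treewidth is at most 3. If this can be decided in polynomial time for treewidth at most 2, then $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.
\end{theorem}
\begin{proof}
Layers without vertices can be removed, so we may assume $H\le n$. The layer orders are then a certificate of polynomial size, and the problem is in NP.

We reduce from 3-Partition \cite{GJ79}. We are given integers $s_1,\dots,s_{3q}$ in unary, with $q\ge2$, sum $qP$, and $P/4<s_i<P/2$. It is NP-hard to decide whether they can be split into $q$ groups of sum $P$. Set
\[
T=q(P+1)-1,\qquad M=4T,\qquad H=2M+1,\qquad p_j=j(P+1),
\]
and number the layers $-M,\dots,M$. A \emph{$K$-brace} at a vertex $w$ is a triangle $w,w',w''$ with two new vertices, where $(w,w')$ and $(w,w'')$ have demand $K$ and $(w',w'')$ has demand $2K$. Our graph consists of the following:
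\begin{itemize}
\item Two vertices $u$ and $v$, each with an $M$-brace.
\item For $1\le i\le3q$, an \emph{item} of \emph{weight} $s_i$. This is a vertex $w_i$ with a $3T$-brace, together with $s_i$ two-edge paths from $u$ to $w_i$ and $s_i$ two-edge paths from $w_i$ to $v$.
\item For $1\le j<q$, a \emph{marker} of weight 1. This is a path $u,\alpha_j,\beta_j,v$ whose edges have the demands $3T+p_j$, $M$ and $M+1-p_j$, in this order.
\end{itemize}
The total weight is $T$. Without the spacers, the graph has treewidth 2 and polynomial size. By Lemma~\ref{lem:spacer}, both claims follow once we show that it has a drawing on the given layers that meets all demands if and only if the partition exists.

\topic{From partition to drawing}
List the items of group 1, then marker 1, the items of group 2, marker 2, and so on. Hand out the numbers $1,\dots,T$ in this order, giving each item or marker as many as its weight. Marker $j$ receives $p_j$. For $1\le p\le T$, let $I_p$ be the segment from $(1,\,3T+p)$ to $(2,\,p-1-M)$. These segments are parallel and have span $7T+1$.

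Place $u$ at $(0,0)$ and $v$ at $(3,0)$, and complete their braces with the points $(-1,\pm M)$ and $(4,\pm M)$. Place $\alpha_j$ and $\beta_j$ at the left and right end of $I_{p_j}$. For item $i$, place the neighbours of $u$ at the left ends of its segments and the neighbours of $v$ at the right ends. Place $w_i$ where the highest of these segments meets layer 0. Place the other two vertices of its brace on the layers $\pm3T$, slightly to the right of this segment.

Draw all edges straight. Between $x=1$ and $x=2$, each item stays within the convex hull of its own segments, except for its thin brace. So there are no crossings, and all demands are met.

\topic{From drawing to partition}
Take a straight-line drawing that meets the demands. In a $K$-brace with $K\ge3T$, the level of $w$ is between those of $w'$ and $w''$, since otherwise the brace has span at least $3K>2M$. Hence $|y(w)|\le M-K$. This gives $y(u)=y(v)=0$ and $|y(w_i)|\le T$.

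The paths $u',u,u''$ and $v',v,v''$ are monotone and connect the layers $-M$ and $M$. Extend both vertically to infinity, and let $Q$ be the closed region between them. An item or marker stays connected when the points $u$ and $v$ are removed, and it is attached to both, so it lies in $Q$. Each marker cuts $Q$ into an upper and a lower part, and every item and every other marker lies in one of the two. In particular, the markers are linearly ordered.

We claim that if a marker has a vertex $x$ at level $h>T$, then the total weight above it is at most $M-h$. Between consecutive layers, the edges cut $Q$ into trapezoids and triangles. Passing through these, we find a monotone curve in $Q$ that goes from $x$ upward to infinity and meets the drawing only on layers. Apart from $x$, it meets the drawing in at most $M-h$ points. Every $u$--$v$ path above the marker contains one of them. Item $i$ has $s_i$ such paths that share only $u$, $w_i$ and $v$, and these vertices are below level $h$. This proves the claim. Symmetrically, a marker vertex at level $-h<-T$ limits the weight below the marker to $M-h$.

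Now $|y(\alpha_j)|\ge3T+p_j$ and $|y(\beta_j)|\ge M+1-p_j$. Both values exceed $3T$, so the demand of $(\alpha_j,\beta_j)$ puts these two vertices on opposite sides of layer 0. By the claim, the weight on one side of marker $j$ is at most $T-p_j$, and the weight on the other side is at most $p_j-1$. The two weights add up to $T-1$, so both bounds are tight. Hence the weight below marker $j$ is $p_j-1$ or $T-p_j=p_{q-j}-1$.

Different markers have different weights below them, so each of the values $p_1-1,\dots,p_{q-1}-1$ occurs exactly once. Therefore the markers split the items into $q$ groups of weight $P$.
\end{proof}

\section{Conclusions and Future Work}

We showed that the minimum height of an outerplanar graph can be computed exactly in polynomial time. The same algorithm is polynomial for every class of planar graphs with bounded treewidth and logarithmic height. Without the bound on the height, the problem is NP-hard already for treewidth 3. Some questions remain:
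\begin{itemize}
\item We made no attempt to keep the degree of the polynomial small. Is there a practical exact algorithm for outerplanar graphs?
\item We optimize over all embeddings. The question of \cite{BD17} about drawings that must respect the standard outerplanar embedding is not settled here.
\item Our reduction for treewidth 2 has quasi-polynomial size. Is the problem NP-hard for these graphs? Spacers of treewidth 2 and polynomial size would imply this.
\item How well can the height of a general planar graph be approximated?
\end{itemize}

\end{document}
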